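\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}

\title[The joint spectrum of Lagrange constants]{The joint spectrum of Lagrange constants under linear fractional transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
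Let $k(x)$ be the Lagrange constant of $x$. Erazo and Moreira determined the values of $k(Mx)/k(x)$ for one integer matrix $M$. We determine the joint ratio spectrum of any finite family $M_1,\dots,M_r$: it is an explicit tropical polytope. More precisely, we find all vectors
\[
(k(M_1x),\dots,k(M_rx))
\]
whose entries are at least $Cr\log r$, where $C$ is an absolute constant. This threshold does not depend on the matrices, and it is optimal up to the logarithm. Each such vector is attained on a set with the same Hausdorff dimension as the corresponding sublevel set. We also prescribe infinitely many ratios at once, under a growth condition that is nearly sharp for full dimension.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lagrange constant} of an irrational number $x$ is
\[
k(x)=\limsup_{q\to\infty}\frac{1}{q\lVert qx\rVert},
\]
where $\lVert\cdot\rVert$ is the distance to $\Z$. It is at least $\sqrt5$, and it is finite exactly on the set $\Bad$ of badly approximable numbers.

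Unless we say otherwise, a \emph{matrix} is an integer matrix $M=\mat abcd$ with $\det M\ne0$, acting by $Mx=\frac{ax+b}{cx+d}$. It is \emph{primitive} if its entries have no common factor. Building on work of Cusick and Mend\`es France \cite{CMF}, Lagarias and Shallit \cite{LS} showed that $k(Mx)/k(x)$ lies between $|\det M|^{-1}$ and $|\det M|$, and asked which values it takes. The answer was given in \cite{EM}.

\begin{theorem}[Erazo--Moreira]\label{thm:EM}
If $M$ is primitive and $m=|\det M|$, then
\[
\mathcal V(M):=\{k(Mx)/k(x):x\in\Bad\}=[1/m,m].
\]
\end{theorem}

Erazo and Moreira also indicate why each ratio is attained on a set of Hausdorff dimension $1$. The numbers they construct satisfy $k(x)>m$ and $k(Mx)>m^2$. Tseng \cite{Tseng} then considered several rational translations at once. Among other things, he proved that for each integer $Q\ge2$ and each $t\ge4\sqrt2\,Q$ there is an $x$ with $k(x+j/Q)=t$ for all $j\in\Z$.

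We treat arbitrary matrices and arbitrary values, and we remove the dependence of the thresholds on the determinants. For $u=p/q\in\Q\cup\{\infty\}$ in lowest terms, put
\[
w_M(u)=\frac{\gcd(ap+bq,\,cp+dq)^2}{|\det M|}.
\]
Call a vector $t=(t_1,\dots,t_r)$ of positive numbers \emph{admissible} for $M_1,\dots,M_r$ if for each $i$ there is a $u$ such that
\begin{equation}\label{eq:adm}
\frac{w_{M_i}(u)}{t_i}=\max_{1\le j\le r}\frac{w_{M_j}(u)}{t_j}.
\end{equation}
The gcd above divides $\det M$, so $w_M(u)$ depends only on $(p,q)$ modulo $\det M$. Hence the vector $(w_{M_i}(u))_{i\le r}$ takes only finitely many values $\mathbf w_1,\dots,\mathbf w_n$, and admissibility is a finite condition. It says that $t$ is a coordinatewise maximum of nonnegative multiples of the $\mathbf w_l$. Define the sets of irrational numbers
\begin{align*}
E(t)&=\{x:k(M_ix)=t_i\text{ for all }i\},\\
E_\le(t)&=\{x:k(M_ix)\le t_i\text{ for all }i\}.
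\end{align*}

\begin{theorem}\label{thm:main}
There is an absolute constant $c_*>0$ with the following property. Let $M_1,\dots,M_r$ be any matrices, $r\ge2$, and let $t_1,\dots,t_r>0$ satisfy
\[
S:=\sum_{i=1}^r\frac1{t_i}\le\frac{c_*}{\log r}.
\]
Then $E(t)$ is nonempty if and only if $t$ is admissible. In that case
\[
\dim_HE(t)=\dim_HE_\le(t)\ge1-1600\,S.
\]
\end{theorem}

Our first consequence is that the joint ratio spectrum is a tropical polytope, in the multiplicative version of the sense of \cite{DS}. The case $r=1$ is Theorem~\ref{thm:EM}.

\begin{corollary}\label{cor:ratio}
For any matrices $M_1,\dots,M_r$,
\[
\Bigl\{\Bigl(\frac{k(M_ix)}{k(x)}\Bigr)_{i\le r}:x\in\Bad\Bigr\}
=\Bigl\{\max_{l\le n}\lambda_l\mathbf w_l:\lambda_l\ge0,\ \max_{l\le n}\lambda_l=1\Bigr\}.
\]
Every point of this set is attained on a set of Hausdorff dimension $1$.
\end{corollary}

The second strengthens Theorem~\ref{thm:EM} for a single matrix.

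\begin{corollary}\label{cor:pair}
There is an absolute constant $t_*$ such that, for every primitive $M$ and all $s,t\ge t_*$, the system $k(x)=s$, $k(Mx)=t$ has a solution if and only if $|\det M|^{-1}\le t/s\le|\det M|$.
\end{corollary}

For more matrices the pairwise inequalities are not the only constraints. If $\ell$ is prime, then
\begin{equation}\label{eq:Dav}
\max_{\det P=\ell}k(Px)=\ell\,k(x).
\end{equation}
This is a form of an observation of Davenport \cite{Dav}; see also \cite{CMF} and Proposition~\ref{prop:Hecke}. Up to left multiplication by $\GL_2(\Z)$ there are $r=\ell+1$ such matrices $P$. Each $w_P$ has maximum $\ell$, so all constant vectors are admissible for this family. By \eqref{eq:Dav}, none below $\sqrt5\,(r-1)$ is attained. Thus the threshold $c_*^{-1}r\log r$ given by Theorem~\ref{thm:main} has the optimal order up to the factor $\log r$. We do not know whether this factor can be removed. We have not computed $c_*$, and for small determinants the explicit thresholds of \cite{EM,Tseng} are better than ours. For fixed $r$, the dimension bound has the right order by \cite{Hensley}.

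The method also applies to infinite families, which we call admissible when all their finite subfamilies are. This condition is again necessary.

\begin{theorem}\label{thm:infinite}
Let $\gamma_1=1,\gamma_2,\dots$ be admissible for $M_1=\Id,M_2,\dots$, and let $Z$ be the set of $x\in\Bad$ with $k(M_ix)/k(x)=\gamma_i$ for all $i$.
\begin{enumerate}
\item[(a)] If $\sum_i\gamma_i^{-\alpha}<\infty$ for some $0<\alpha<1$, or if $\inf_i\gamma_i/|\det M_i|>0$, then $\dim_HZ=1$.
\item[(b)] If $M_ix=\ell^{i-1}x$ for a prime $\ell$ and $\sum_i\gamma_i^{-1}=\infty$, then $\dim_HZ\le\delta_0$, where $\delta_0<1$ is an absolute constant.
\end{enumerate}
\end{theorem}

For example, let $0\le\tau\le\log_2\ell$. The set of $x\in\Bad$ with $k(\ell^nx)=(n+1)^\tau k(x)$ for all $n\ge0$ has dimension $1$ if and only if $\tau>1$.

As in \cite{EM,Tseng}, we follow Hall \cite{Hall} in producing approximations of prescribed quality, and we place them in prescribed congruence classes. In those papers one passes from one class to the next by a word in the continued fraction of $x$, whose effect on $Mx$ is bounded only in terms of $\det M$. Our main tool, Proposition~\ref{prop:glue}, makes this passage with no loss, for every modulus. It rests on Selberg's spectral gap.

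For a single Lagrange constant, the equality of dimensions in Theorem~\ref{thm:main} is due to Moreira and Villamil \cite{MV}. The growth of $k(nx)$ with $n$ is studied in \cite{EFS,BBEK,BFS1}.

\section{Proof of Theorem \ref{thm:main}}

We begin with some identities. For $u=p/q\in\Q\cup\{\infty\}$ in lowest terms and $x,y\ne u$, put
\[
D_u(x,y)=\frac{|x-y|}{|qx-p|\,|qy-p|},\qquad D_u(\infty,x)=D_u(x,\infty)=\frac1{q^2|x-u|}.
\]
Direct computation gives
\begin{equation}\label{eq:cocycle}
\begin{gathered}
D_{Mu}(Mx,My)=w_M(u)D_u(x,y),\\
w_{MM'}(u)=w_M(M'u)\,w_{M'}(u).
\end{gathered}
\end{equation}
Since $w_g=1$ for $g\in\GL_2(\Z)$ and $D_\infty(x,y)=|x-y|$, each $D_u$ satisfies the triangle inequality. For $g\in\SL_2(\Z)$, let $c(g)$ be the absolute value of its lower left entry. If $c(g)\ne0$, then
\begin{align}
|gv-g\infty|\,|v-g^{-1}\infty|&=c(g)^{-2},\label{eq:inv}\\
|gv-gv'|&=\frac{|v-v'|}{c(g)^2\,|v-g^{-1}\infty|\,|v'-g^{-1}\infty|}.\label{eq:dist}
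\end{align}
Limits in $u$ are taken as $u$ leaves every finite subset of $\Q$. The formula in the next lemma is standard; compare \cite{LS,Tseng}.

\begin{lemma}\label{lem:formula}
For irrational $x$ we have
\[
k(Mx)=\limsup_u w_M(u)D_u(\infty,x).
\]
If $x\in\Bad$, then $(k(M_ix))_i$ is admissible for any family $(M_i)$.
\end{lemma}

\begin{proof}
The formula for $M=\Id$ is the definition of $k$. For rational $y$ we have $D_u(\infty,y)\to0$. So the triangle inequality gives $k(Mx)=\limsup_uD_{Mu}(M\infty,Mx)$, and \eqref{eq:cocycle} applies.

Now let $t_j=k(M_jx)$ for $j\le r$, and fix $i$. Take a sequence of rationals $u$ that realizes the limsup for $M_i$ and along which all the $w_{M_j}(u)$ are constant. Along it $D_u(\infty,x)\to t_i/w_{M_i}(u)$. Hence $t_j\ge w_{M_j}(u)\,t_i/w_{M_i}(u)$ for all $j$, which is \eqref{eq:adm}.
\end{proof}

The following lemma replaces Hall's theorem on sums of Cantor sets. Results of this kind go back to Cassels \cite{Cassels}, and similar bounds come from the potential game in \cite{BFS2}. We give a direct proof by the method of Peres and Schlag \cite{PS}.

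\begin{lemma}\label{lem:PS}
Let $0<\eta<1$. Let $f_j$ be finitely many invertible affine maps of $\R$, and let $\eps_j>0$ satisfy $\sum_j\eps_j^{1-\eta}\le\eta/100$. Then the set
\[
\{x:|f_j(x)-p/q|\ge\eps_j/q^2\text{ for all $j$ and all $p/q\in\Q$}\}
\]
has positive $(1-\eta)$-dimensional Hausdorff measure.
\end{lemma}

\begin{proof}
After rescaling $x$, the slopes $\lambda_j$ satisfy $|\lambda_j|\ge1$. The $j$th condition excludes open intervals of radius $\eps_j/(|\lambda_j|q^2)$, which we say have \emph{type} $j$. Take also any countable family of open intervals $U$ with $\sum|U|^{1-\eta}\le\eta/12$. It suffices to find a point outside all these intervals.

An interval has \emph{level} $n$ if its radius lies in $(2^{-n-1},2^{-n}]$. All our intervals have level at least $1$. Start from $[0,1]$. At step $n$, halve the surviving closed intervals and discard the halves that meet one of our intervals of level $n$. Let $S_n$ be the number of survivors, with $S_0=1$. We prove by induction that $S_n\ge2^{1-\eta}S_{n-1}$. The lemma then follows by compactness.

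Define $m_j\ge1$ by $2^{-m_j-1}<\eps_j\le2^{-m_j}$. Intervals of type $j$ and level $n$ exist only if $n\ge m_j$. The centres of two of them are at distance at least $1/(|\lambda_j|qq')>2^{m_j-n-1}$. So at most four of them meet a given survivor of step $n-m_j$, and each discards at most three halves. By the induction hypothesis, type $j$ discards at most
\[
12S_{n-m_j}\le12\cdot2^{-(1-\eta)(m_j-1)}S_{n-1}\le48\,\eps_j^{1-\eta}S_{n-1}
\]
halves at step $n$. An interval $U$ of level $n$ discards at most $3S_0\le6|U|^{1-\eta}S_{n-1}$ halves. Therefore $S_n\ge(2-\eta)S_{n-1}\ge2^{1-\eta}S_{n-1}$.
\end{proof}

Next we recall the spectral input. Let $G=\SL_2(\R)$ and $K=\mathrm{SO}(2)$, and let $\Gamma(N)$ be the principal congruence subgroup of level $N$. We write $\mu$ for the invariant probability measure on $X_N=\Gamma(N)\backslash G$ and for its image on $Y_N=X_N/K=\Gamma(N)\backslash\HH$. Since $\Gamma(N)$ is normal in $\SL_2(\Z)$, the latter acts on both spaces on the left, preserving $\mu$.

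\begin{theorem}[Selberg; Cowling--Haagerup--Howe]\label{thm:mix}
Let $\chi$ be a continuous probability density on $K$, and put $f_\chi(\xi)=\int_Kf(\xi\kappa)\chi(\kappa)\,d\kappa$. There is a function $\Xi_\chi\colon G\to[0,1]$, tending to $0$ at infinity, such that for all $N$ and all real $f,f'\in L^2(X_N)$,
\[
\Bigl|\int f_\chi(\xi)f'_\chi(\xi g)\,d\mu(\xi)-\int f\,d\mu\int f'\,d\mu\Bigr|\le\Xi_\chi(g)\lVert f\rVert_2\lVert f'\rVert_2 .
\]
\end{theorem}

For a trigonometric polynomial $\chi$, this is the bound of \cite{CHH} for $K$-finite matrix coefficients, which is uniform in $N$ by Selberg's inequality $\lambda_1(Y_N)\ge3/16$ \cite{Selberg}. The general case follows by approximating $\chi$ by its Fej\'er means.

We now fix two absolute constants. Put $\beta=10^{-6}$. For an integer $B\ge2$, let $\mathcal Af(z)$ be the average of $f$ over the hyperbolic disc of centre $z$ and area $5\pi B$. By Theorem~\ref{thm:mix} with $\chi=1$, we can fix $B$ so that, for every $N$, the operator $\mathcal A$ has norm at most $\beta$ on the functions of mean zero in $L^2(Y_N)$.

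A \emph{cell} is an interval $[aB^{-n},(a+1)B^{-n}]$ with integers $a$ and $n\ge0$. To a cell $J$ we attach the box
\[
\widehat J=\{x+iy:x\text{ in the middle third of }J,\ |J|\le y\le2|J|\},
\]
which has hyperbolic area $1/6$. For a family $\cJ$ of cells, $\mu(\cJ)$ denotes the measure of the image of $\bigcup_{J\in\cJ}\widehat J$ in $Y_N$. We write $\mu(J)$ for $\mu(\{J\})$.

\begin{lemma}\label{lem:join}
There is an absolute integer $L$, with $B^L\ge20$, such that the following holds for every $N$. If $\mu(\cJ),\mu(\cJ')>\beta^2$, then every coset of $\Gamma(N)$ in $\SL_2(\Z)$ contains an $h$ such that, for some $J\in\cJ$ and $J'\in\cJ'$,
\begin{itemize}
\item $h\infty$ lies in $J$, at distance at least $|J|/9$ from its endpoints,
\item $h^{-1}\infty$ lies in $J'$, at distance at least $|J'|/9$ from its endpoints,
\item $1\le c(h)^2|J||J'|\le B^{2L}$.
\end{itemize}
\end{lemma}

When these three conditions hold we say that $h$ \emph{joins} $J$ to $J'$.

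\begin{proof}
Let $\Gamma(N)g_0$ be the coset. For $z=x+iy$ put $p_z=y^{-1/2}\mat yx01$, and let $K_\theta$ be the set of rotations by angles in $[-\theta,\theta]$. Let $f$ and $f'$ be the indicator functions of the sets of points $\Gamma(N)p_z\kappa$ and $\Gamma(N)g_0p_{z'}\kappa$ respectively, where $\kappa\in K_{1/100}$ and $z,z'$ run over the boxes of $\cJ,\cJ'$. Both have integral at least $\beta^2/(100\pi)$.

Fix $\chi$ supported in $K_{1/100}$. By Theorem~\ref{thm:mix} there is an absolute $R\ge10$ such that, with $g=\mat0{-1/R}R0$, we have $f_\chi(\xi)f'_\chi(\xi g)>0$ for some $\xi$. Hence the coset contains an element
\[
h=p_z\,\kappa g\kappa'\,p_{z'}^{-1},\qquad z\in\widehat J,\quad z'\in\widehat{J'},\quad\kappa,\kappa'\in K_{1/50},
\]
with $J\in\cJ$ and $J'\in\cJ'$. The entries of the real matrix $\kappa g\kappa'=\mat abcd$ satisfy $|a|,|d|,|c-R|\le R/10$. With $z=x+iy$ and $z'=x'+iy'$ we have
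\[
h\infty=x+ya/c,\qquad h^{-1}\infty=x'-y'd/c,\qquad c(h)^2=c^2/(yy').
\]
The three conditions follow if $B^L\ge2R$.
\end{proof}

Given $\varphi\colon\Q\to[0,\infty)$, the \emph{obstacle} at $u=p/q$ is the interval
\[
\{x\in\R:|x-u|<\varphi(u)/q^2\}.
\]
Thus $x\ne u$ lies outside it exactly when $\varphi(u)D_u(\infty,x)\le1$. For a cell $I$, let $\cT(\varphi,I)$ be the tree of cells $J\subseteq I$ that are not contained in any single obstacle, and put
\[
\Delta(\varphi,I)=\inf\Bigl\{\delta\ge0:\sum_{J\in\cT(\varphi,I)}|J|^\delta<\infty\Bigr\}.
\]
A subset of $I$ that avoids all obstacles has Hausdorff dimension at most $\Delta(\varphi,I)$. A cell $J$ of the tree is \emph{full} if all its subcells of length $B^{-L}|J|$ are in the tree.

The next lemma combines the usual estimate for walks on expanders \cite{AKS} with a mean porosity count, as in \cite{KR}.

\begin{lemma}\label{lem:trap}
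There are absolute constants $C$ and $0<\delta_0<1$ such that the following holds for every $N$. Let $\mu(\cJ)\le\beta^2$ and $J_0\in\cT(\varphi,I)$. Consider the chains $J_0\supset J_1\supset\dots\supset J_n$ in $\cT(\varphi,I)$, with $|J_l|=B^{-l}|J_0|$, in which every full $J_l$ with $l\ge1$ belongs to $\cJ$. Their number is at most $C\mu(J_0)^{-1/2}B^{\delta_0n}$.

In particular, if $\Delta(\varphi,I)>\delta_0$, then the family $\mathcal F$ of all full cells satisfies $\mu(\mathcal F)>\beta^2$.
\end{lemma}

\begin{proof}
First let $\nu$ be the number of chains in which at least half of $J_1,\dots,J_n$ lie in $\cJ$. Let $V\colon Y_N\to\R$ equal $1$ on the image of the boxes of $\cJ$, and $\beta$ elsewhere. The operator $\mathcal Bf=\mathcal A(Vf)$ satisfies
\[
\lVert\mathcal Bf\rVert_2\le\Bigl|\int Vf\,d\mu\Bigr|+\beta\lVert Vf\rVert_2\le(\lVert V\rVert_2+\beta)\lVert f\rVert_2\le3\beta\lVert f\rVert_2 .
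\]
If $z\in\widehat{J_l}$ and $z'\in\widehat{J_{l+1}}$ are at hyperbolic distance $\varrho$, then
\[
2\pi(\cosh\varrho-1)=\frac{\pi|z-z'|^2}{\operatorname{Im}z\operatorname{Im}z'}\le5\pi B.
\]
So the disc defining $\mathcal Af(z)$ contains $\widehat{J_{l+1}}$, which occupies a proportion $1/(30\pi B)$ of it. Boxes of the same size are disjoint in $\HH$. It follows that $\mathcal B^n1\ge\nu\beta^{n/2}(30\pi B)^{-n}$ on $\widehat{J_0}$. Taking $L^2$ norms,
\[
\nu\le\mu(J_0)^{-1/2}\bigl(90\pi\sqrt\beta\,B\bigr)^n\le\mu(J_0)^{-1/2}(B/2)^n .
\]

In each remaining chain, at least half of $J_1,\dots,J_n$ are not full. Then some residue class modulo $L$ contains at least $n/(2L)-1$ indices $l\le n-L$ with $J_l$ not full. Fix the class, and choose one of the $B^n$ chains of subcells of $J_0$ uniformly at random. Given $J_0,\dots,J_l$ with $J_l$ not full, the probability that $J_{l+L}$ is in the tree is at most $1-B^{-L}$. So there are at most $LB^n(1-B^{-L})^{n/(2L)-1}$ remaining chains. The two bounds give the first assertion. For the second, take $J_0=I$ and $\cJ=\mathcal F$.
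\end{proof}

We can now connect any two large trees, in any congruence class, without shrinking the obstacles.

\begin{proposition}\label{prop:glue}
Suppose $\Delta(\varphi,I)>\delta_0$ and $\Delta(\varphi',I')>\delta_0$. Fix $N$ and a coset of $\Gamma(N)$ in $\SL_2(\Z)$. Let $\cL$ be the set of $h$ in this coset such that $h\infty\in I$, $h^{-1}\infty\in I'$ and
\begin{equation}\label{eq:link}
\min\{\varphi(u),\varphi'(h^{-1}u)\}\,D_u(\infty,h\infty)\le1\quad\text{for all }u\in\Q\setminus\{h\infty\}.
\end{equation}
Then $\sum_{h\in\cL}c(h)^{-2\delta}=\infty$ for every $\delta<\Delta(\varphi,I)$.
\end{proposition}

\begin{proof}
Write $\cT=\cT(\varphi,I)$ and $\cT'=\cT(\varphi',I')$. We first show that \eqref{eq:link} holds whenever $h$ joins a full cell $J\in\cT$ to a full cell $J'\in\cT'$. By \eqref{eq:inv},
\[
|u-h\infty|\,|h^{-1}u-h^{-1}\infty|\ge B^{-2L}|J||J'|.
\]
Suppose that $|u-h\infty|\ge B^{-L}|J|$. If the $\varphi$-obstacle at $u$ contained $h\infty$, it would contain a closed interval of length $2B^{-L}|J|\le|J|/10$ with endpoint $h\infty$. It would then contain a subcell of $J$ of length $B^{-L}|J|$, although $J$ is full. Hence $\varphi(u)D_u(\infty,h\infty)\le1$. Otherwise $|h^{-1}u-h^{-1}\infty|\ge B^{-L}|J'|$. The same argument then applies to $\varphi'$ and $J'$, because $D_{h^{-1}u}(\infty,h^{-1}\infty)=D_u(\infty,h\infty)$.

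By Lemma~\ref{lem:trap} there is a finite family $\cJ'$ of full cells of $\cT'$ with $\mu(\cJ')>\beta^2$. Call a full cell of $\cT$ \emph{linked} if an element of the coset joins it to a cell of $\cJ'$. By Lemma~\ref{lem:join}, the family $\cJ$ of full cells of $\cT$ that are not linked has $\mu(\cJ)\le\beta^2$.

In the rest of the proof, implied constants may depend on $N$, $I$, $\cJ'$ and $\delta$. Let $J$ be linked by $h$. Then $|J|\asymp c(h)^{-2}$, and $|z-h\infty|\asymp\operatorname{Im}z\asymp c(h)^{-2}$ for $z\in\widehat J$. Since
\[
h^{-1}z=h^{-1}\infty-\frac1{c(h)^2(z-h\infty)},
\]
the set $h^{-1}\widehat J$, of area $1/6$, lies in a fixed compact subset of $\HH$. The projection to $Y_N$ has bounded multiplicity there, so $\mu(J)\gg1$.

We may assume $\delta>\delta_0$. Group the cells of $\cT$ according to the smallest linked cell $J_0$ containing them, with $J_0=I$ if there is none. Applying Lemma~\ref{lem:trap} to each group gives
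\[
\infty=\sum_{J\in\cT}|J|^\delta\ll1+\sum_{J_0\text{ linked}}|J_0|^\delta\ll1+\sum_{h\in\cL}c(h)^{-2\delta}.
\]
The last step holds because a given $h$ links only boundedly many cells.
\end{proof}

Given a finite or infinite sequence of pairs $(M_i,t_i)$, we define $E(t)$ and $E_\le(t)$ as before, and we put
\[
\psi_n=\max_{i\le n}\,w_{M_i}/t_i .
\]

\begin{lemma}\label{lem:sublevel}
Suppose $\dim_HE_\le(t)>\delta\ge0$, and let $0<\theta<1$. For each $n$ there are a finite set $F\subset\Q$ and a cell $I$ disjoint from $F$ such that $\Delta(\theta\psi_n1_{\Q\setminus F},I)>\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:formula}, each $x\in E_\le(t)$ satisfies $\theta\psi_n(u)D_u(\infty,x)\le1$ outside some finite set $F$, and $x$ lies in a cell $I$ disjoint from $F$. There are countably many pairs $(F,I)$, so one of them serves a set of dimension greater than $\delta$.
\end{proof}

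Theorems~\ref{thm:main} and \ref{thm:infinite}(a) both follow from the next, more general, statement.

\begin{proposition}\label{prop:main}
Let $0<\eta<1-\delta_0$, and let $t$ be admissible for a finite or infinite sequence $(M_i)$. Suppose that for each $n$ there are finitely many matrices $A_j$ and numbers $\eps_j>0$ with
\[
\psi_n\le\max_j\eps_jw_{A_j}\qquad\text{and}\qquad\sum_j\eps_j^{1-\eta}\le\frac\eta{800}.
\]
Then $\dim_HE(t)=\dim_HE_\le(t)\ge1-\eta$.
\end{proposition}

\begin{proof}
The hypotheses concern only finite subfamilies. So we may list the pairs $(M_i,t_i)$ in an infinite sequence in which each occurs infinitely often. Put $N_n=\prod_{i\le n}|\det M_i|$. For $g\in\SL_2(\Z)$ and $i\le n$, the function $w_{M_i}\circ g$ depends only on $g$ modulo $N_n$. Put $\rho_n=1/(100n)$ and $\theta_n=1-\rho_n$. Fix $\delta$ with
\[
\delta_0<\delta<\max\{1-\eta,\ \dim_HE_\le(t)\}.
\]
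It is enough to prove that $\dim_HE(t)\ge\delta$.

\smallskip
\emph{Step 1: approximations of prescribed quality.} By admissibility there are $\sigma_n\in\SL_2(\Z)$ and $s_n>0$ with
\begin{equation}\label{eq:sn}
\psi_n(\sigma_n\infty)=w_{M_n}(\sigma_n\infty)/t_n=1/s_n .
\end{equation}
Put $\varphi_n=\psi_n\circ\sigma_n$. Write $A_j\sigma_n=U_jf_j$ with $U_j\in\GL_2(\Z)$ and $f_j$ upper triangular. By \eqref{eq:cocycle},
\[
w_{A_j}(\sigma_nu)D_u(\infty,e)=D_{f_ju}(\infty,f_je).
\]
Apply Lemma~\ref{lem:PS} to the affine maps $e\mapsto f_je$ and $e\mapsto f_j(e+s_n)$, with constants $4\eps_j$. We obtain a set of positive $(1-\eta)$-dimensional measure of points $e$ such that $e$ and $e+s_n$ avoid all obstacles of $4\varphi_n$. Hence there are cells $I_n^-,I_n^+$ of length at most $\rho_ns_n$ and points $e_n^\pm\in I_n^\pm$ such that $\Delta(\varphi_n,I_n^\pm)\ge1-\eta$, $e_n^+-e_n^-=s_n$, and
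\begin{equation}\label{eq:safe}
|e_n^\pm-v|\ge4\varphi_n(v)/q^2\qquad\text{for all }v=p/q\in\Q .
\end{equation}

\smallskip
\emph{Step 2: we have $\Delta(\theta_n\varphi_n,I_n^+)>\delta$.} This is clear if $\delta<1-\eta$. Otherwise $\dim_HE_\le(t)>\delta$, and we take $F$ and $I$ from Lemma~\ref{lem:sublevel} with $\theta=\theta_n$. Apply Proposition~\ref{prop:glue} to $(\theta_n\psi_n1_{\Q\setminus F},I)$, $(\theta_n\varphi_n,I_n^+)$ and the coset $\sigma_n\Gamma(N_n)$. The resulting set $\cL$ satisfies $\sum_{\cL}c(h)^{-2\delta'}=\infty$ for some $\delta'>\delta$.

Let $h\in\cL$, so that $\psi_n\circ h=\varphi_n$. By \eqref{eq:link}, the point $h^{-1}\infty$ can lie in the $\theta_n\varphi_n$-obstacle at $v$ only if $hv\in F\cup\{\infty\}$. The denominator of $v$ is $c(h)$ if $hv=\infty$, and it is $c(h)\,q\,|h\infty-p/q|\gg c(h)$ if $hv=p/q\in F$. So every such obstacle containing $h^{-1}\infty$ is shorter than $C_1c(h)^{-2}$, with $C_1$ independent of $h$. Consequently, for all but finitely many $h$, the point $h^{-1}\infty$ lies in a cell $J_h\in\cT(\theta_n\varphi_n,I_n^+)$ with
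\[
C_1\le c(h)^2|J_h|<BC_1.
\]
Distinct fractions with denominators at most $Q$ are $Q^{-2}$-separated, and $h^{-1}\infty$ determines $h\in\cL$ up to four choices. So the map $h\mapsto J_h$ has bounded multiplicity, and $\Delta(\theta_n\varphi_n,I_n^+)\ge\delta'$.

\smallskip
\emph{Step 3: the construction.} For each $n$, each $n'\in\{n,n+1\}$ and each coset of $\Gamma(N_{n'})$, apply Proposition~\ref{prop:glue} to $(\theta_n\varphi_n,I_n^+)$ and $(\varphi_{n'},I_{n'}^-)$. By Step 2, for some $\delta'>\delta$ there are arbitrarily large $Q$ such that at least $Q^{2\delta'}$ elements of $\cL$ satisfy $Q\le c(h)<2Q$. We can make their points $h\infty$ be $(1+4/s_{n'})Q^{-2}$-separated by thinning them out by a factor independent of $Q$. So we can fix a large $Q$ and a finite set $\cL_0\subset\cL$ such that
\begin{enumerate}
\item[(i)] $Qs_n\ge4$ and $Q^2\rho_ns_n\rho_{n'}s_{n'}\ge1$;
\item[(ii)] $Q\le c(h)<2Q$ for $h\in\cL_0$, and $\#\cL_0\ge(4Qs_n)^{2\delta}$;
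\item[(iii)] $|h\infty-\tilde h\infty|\ge(1+4/s_{n'})Q^{-2}$ for distinct $h,\tilde h\in\cL_0$.
\end{enumerate}
Finitely many pairs $(Q,\cL_0)$ are attached to each $n$. Choose a sequence $n(j)\to\infty$ with $n(1)=1$ and $n(j+1)-n(j)\in\{0,1\}$. Let it grow so slowly that $|\log s_{n(j)}|+\log Q=o(j)$ for the largest $Q$ attached to $n(j)$.

Proposition~\ref{prop:glue} also provides $g_1\equiv\sigma_1\pmod{N_1}$ with $g_1^{-1}\infty\in I_1^-$. Given $g_j$, put $n=n(j)$ and $n'=n(j+1)$. Let $h_j$ be any element of the set $\cL_0$ attached to $n$, $n'$ and the coset $g_j^{-1}\sigma_{n'}\Gamma(N_{n'})$. Let $Q_j$ be the corresponding $Q$, and put $g_{j+1}=g_jh_j$. Then
\begin{equation}\label{eq:cong}
g_j\equiv\sigma_{n(j)}\pmod{N_{n(j)}}\qquad\text{for all }j.
\end{equation}

Let $W_j^\pm(\lambda)$ be the closed interval with centre $e^\pm_{n(j)}$ and radius $\lambda\rho_{n(j)}s_{n(j)}$. We have $h_j\infty\in W_j^+(1)$ and $h_j^{-1}\infty\in W_{j+1}^-(1)$. By \eqref{eq:inv} and (i), $h_j$ maps the complement of $W_{j+1}^-(2)$ into $W_j^+(2)$. Equivalently, $h_j^{-1}$ maps the complement of $W_j^+(2)$ into $W_{j+1}^-(2)$. By induction,
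\[
x_j^-:=g_j^{-1}\infty\in W_j^-(2),\qquad g_{j+1}W_{j+1}^+(4)\subseteq g_jW_j^+(2).
\]
Put $q_j=c(g_j)$. From $q_{j+1}=q_j\,c(h_j)\,|h_j\infty-x_j^-|$ we get
\begin{equation}\label{eq:growth}
2\le\tfrac12Q_js_{n(j)}\le q_{j+1}/q_j\le4Q_js_{n(j)} .
\end{equation}
In particular $\log q_{j+1}/\log q_j\to1$. By \eqref{eq:dist}, the nested intervals $g_jW_j^+(4)$ have length $O(s_{n(j)}^{-1}q_j^{-2})$. They shrink to a point $x$, and
\[
x_j^+:=g_j^{-1}x\in W_j^+(2).
\]

\smallskip
\emph{Step 4: we have $x\in E(t)$.} The rationals $g_j\infty$ are distinct. With $n=n(j)$, equations \eqref{eq:cocycle}, \eqref{eq:sn} and \eqref{eq:cong} give
\[
w_{M_n}(g_j\infty)\,D_{g_j\infty}(\infty,x)=\frac{t_n}{s_n}|x_j^+-x_j^-|=t_n(1+O(\rho_n)).
\]
Each pair $(M_i,t_i)$ occurs infinitely often. Hence $D_u(\infty,x)\not\to0$, so $x$ is irrational, and $k(M_ix)\ge t_i$ for all $i$.

For the reverse inequality, fix $i$. For $u\in\Q$, let $j$ be the first index with $u\notin g_jW_j^+(4)$. The rationals with bounded $j$ stay away from $x$, so $D_u(\infty,x)\to0$ along them. By Lemma~\ref{lem:formula}, it remains to prove that
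\[
\Lambda:=\psi_i(u)D_u(\infty,x)\le1+o(1)\qquad\text{as }j\to\infty.
\]
Assume $n(j-1)\ge i$, and put $n=n(j)$, $h=h_{j-1}$ and $v=g_j^{-1}u$. Then $v\notin W_j^+(4)$ and $hv\in W_{j-1}^+(4)$. By \eqref{eq:cong},
\begin{equation}\label{eq:both}
\psi_i(u)\le\min\{\varphi_{n(j-1)}(hv),\ \varphi_n(v)\}.
\end{equation}
If $v=\infty$, then $\Lambda\le|x_j^+-x_j^-|/s_n=1+o(1)$. Otherwise let $q$ be the denominator of $v$ and put $\omega=\psi_i(u)/q^2$, so that
\[
\Lambda=\frac{\omega\,|x_j^+-x_j^-|}{|v-x_j^+|\,|v-x_j^-|}.
\]
If $v\notin W_j^-(4)$, then $|v-x_j^\pm|\ge\frac12|v-e_n^\pm|\ge2\omega$ by \eqref{eq:safe}. Hence
\[
\Lambda\le\frac\omega{|v-x_j^+|}+\frac\omega{|v-x_j^-|}\le1.
\]
If $v\in W_j^-(4)$, then $|x_j^+-x_j^-|/|v-x_j^+|=1+o(1)$. Moreover, by \eqref{eq:inv} and \eqref{eq:dist},
\[
\frac{|v-h^{-1}\infty|}{|v-x_j^-|}=\frac{|x_{j-1}^--h\infty|}{|x_{j-1}^--hv|}=1+o(1),
\]
because $h\infty$ and $hv$ both lie in $W_{j-1}^+(4)$. Therefore
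\[
\Lambda=\frac{(1+o(1))\,\omega}{|v-h^{-1}\infty|}=(1+o(1))\,\psi_i(u)D_{hv}(\infty,h\infty)\le\frac{1+o(1)}{\theta_{n(j-1)}},
\]
by \eqref{eq:link} and \eqref{eq:both}. This proves that $x\in E(t)$.

\smallskip
\emph{Step 5: the dimension.} Choose each $h_j$ uniformly at random in its set $\cL_0$, and let $\nu$ be the law of $x$. By (ii) and \eqref{eq:growth}, a given choice of $h_1,\dots,h_{j-1}$ has probability at most $(q_j/q_1)^{-2\delta}$.

Suppose that the choices leading to $x$ and $\tilde x$ first differ at $h_j$. By \eqref{eq:inv} we have $|x_j^+-h_j\infty|\le2Q_j^{-2}/s_{n(j+1)}$, and likewise for $\tilde x$. So (iii) gives $|x_j^+-\tilde x_j^+|\ge Q_j^{-2}$. By \eqref{eq:dist} and \eqref{eq:growth},
\[
|x-\tilde x|\ge(2q_jQ_js_{n(j)})^{-2}\ge(4q_{j+1})^{-2}.
\]
Thus, for $(4q_{j+1})^{-2}\le\varrho<(4q_j)^{-2}$,
\[
\nu([x-\varrho,x+\varrho])\le(q_j/q_1)^{-2\delta}=\varrho^{\delta-o(1)}.
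\]
The mass distribution principle gives $\dim_HE(t)\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Admissibility is necessary by Lemma~\ref{lem:formula}. For the converse, take $\eta=1600S$, $A_j=M_j$ and $\eps_j=1/t_j$. If $c_*$ is small enough, then $\eta<1-\delta_0$ and $(r/S)^\eta\le2$. H\"older's inequality gives
\[
\sum_j\eps_j^{1-\eta}\le r^\eta S^{1-\eta}\le2S=\eta/800,
\]
so Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:ratio} and \ref{cor:pair}]
A vector $\gamma$ belongs to the right-hand side of Corollary~\ref{cor:ratio} exactly when $(1,\gamma)$ is admissible for $\Id,M_1,\dots,M_r$. Use Lemma~\ref{lem:formula} for one inclusion. For the other inclusion and the dimension, apply Theorem~\ref{thm:main} to $\lambda(1,\gamma)$ and let $\lambda\to\infty$.

If $M$ is primitive and $m=|\det M|$, its Smith normal form is $\mat m001$. By \eqref{eq:cocycle}, $w_M$ has minimum $1/m$ and maximum $m$. So $(s,t)$ is admissible for $\Id,M$ exactly when $1/m\le t/s\le m$, and we may take $t_*=(2\log2)/c_*$.
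\end{proof}

\section{Proof of Theorem \ref{thm:infinite}}

\begin{proof}[Proof of part (a)]
Fix a small $\eta>0$ and put $t_i=\lambda\gamma_i$, so that $E(t)\subseteq Z$. Under the first hypothesis take $A_j=M_j$ and $\eps_j=1/t_j$ for $j\le n$; the series $\sum\gamma_j^{\eta-1}$ converges when $\eta\le1-\alpha$. Under the second, use $w_M\le|\det M|$ and take the single matrix $A_1=\Id$, with $\eps_1=\sup_i|\det M_i|/t_i$. In both cases Proposition~\ref{prop:main} applies for large $\lambda$. Hence $\dim_HZ\ge1-\eta$ for every small $\eta$.
\end{proof}

For part (b) we use a standard bound for Hecke operators (see \cite{COU}). If $f,f'\in L^2(Y_1)$ are real with mean zero, and $\ell^a$ and $\ell^b$ divide $N$, then
\begin{equation}\label{eq:Heckebound}
\Bigl|\int_{Y_N}f(\ell^az)f'(\ell^bz)\,d\mu(z)\Bigr|\ll\ell^{-|a-b|/5}\lVert f\rVert_2\lVert f'\rVert_2 .
\end{equation}

\begin{proof}[Proof of part (b)]
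Suppose $\dim_HZ>\delta_0$. Then $\dim_HE_\le(t)>\delta_0$ for $t=\lambda\gamma$ and some integer $\lambda$. In particular $t_i\ge\sqrt5$ for all $i$. Put $\hgt(z)=\max_{g\in\SL_2(\Z)}\operatorname{Im}gz$. Applying \eqref{eq:cocycle} to the points $z$ and $\bar z$ gives
\[
\hgt(M_iz)=\max_{u=p/q\in\Q\cup\{\infty\}}\frac{w_{M_i}(u)\operatorname{Im}z}{|qz-p|^2}.
\]
Fix $n$, let $N=\ell^n$, and put $H_i=\{z\in Y_N:\hgt(M_iz)>3t_i\}$ for $i\le n$. Then $\mu(H_i)=1/(\pi t_i)$. By \eqref{eq:Heckebound}, the variance of $\sum_{i\le n}1_{H_i}$ is $O(\sum_{i\le n}1/t_i)$. Since $\sum1/t_i=\infty$, Chebyshev's inequality shows that the complement of $H_1\cup\dots\cup H_n$ has measure less than $\beta^2$ when $n$ is large.

For such an $n$, take $F$ and $I$ from Lemma~\ref{lem:sublevel} with $\theta=1/2$ and $\delta=\delta_0$. We may replace $I$ by an arbitrarily short subcell with the same value of $\Delta$. Let $J$ be a cell of the tree and let $z\in\widehat J$. We claim that
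\[
\frac{\psi_n(u)\operatorname{Im}z}{|qz-p|^2}\le3\qquad\text{for all }u=p/q .
\]
For $u\in F\cup\{\infty\}$ this holds once $I$ is short enough. For any other $u$, the cell $J$ is not contained in the obstacle at $u$. Hence
\[
\frac{\psi_n(u)}{2q^2}\le|\operatorname{Re}z-u|+|J|\le\sqrt2\,|z-u|,
\]
and the claim follows. So the boxes of the tree avoid every $H_i$. This contradicts the last assertion of Lemma~\ref{lem:trap}.
\end{proof}

For a family of maps $x\mapsto m_ix$ with positive integers $m_i$, taking $u=1/m_i$ in \eqref{eq:adm} shows that the Lagarias--Shallit inequalities $t_i/t_j\le m_im_j/\gcd(m_i,m_j)^2$ already imply admissibility. This justifies the example after Theorem~\ref{thm:infinite}.

We end with the family of all matrices, for which admissibility reduces to the identities \eqref{eq:Dav}.

\begin{proposition}\label{prop:Hecke}
Let $\gamma$ be a positive function on the set of all matrices, invariant under scalars and under left multiplication by $\GL_2(\Z)$. Then $\gamma$ is admissible if and only if
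\begin{equation}\label{eq:eigen}
\max_{\det P=\ell}\gamma(PM)=\ell\,\gamma(M)\qquad\text{for all $M$ and all primes $\ell$.}
\end{equation}
\end{proposition}

\begin{proof}
We have $\max_{\det P=\ell}w_P(v)=\ell$ for every $v$. By \eqref{eq:cocycle}, each function $M\mapsto w_M(u)$ satisfies \eqref{eq:eigen}, and so does any finite maximum of positive multiples of such functions. Each instance of \eqref{eq:eigen} involves finitely many classes of matrices, so admissibility implies \eqref{eq:eigen}.

Conversely, assume \eqref{eq:eigen}. Factoring a matrix $A$ into matrices of prime determinant and elements of $\GL_2(\Z)$, we get
\begin{equation}\label{eq:Lip}
\gamma(AM)\le|\det A|\,\gamma(M).
\end{equation}
Given $M_1,\dots,M_r$, we verify \eqref{eq:adm} for $i=1$. Both \eqref{eq:adm} and \eqref{eq:eigen} are invariant under right translations, so we may assume $M_1=\Id$. Let $m=\prod_j|\det M_j|$. Iterating \eqref{eq:eigen} gives a matrix $P$ of determinant $m$ with $\gamma(P)=m\gamma(\Id)$, and $P$ is primitive by \eqref{eq:Lip}. After a right translation and left multiplications by elements of $\GL_2(\Z)$, we may assume that $P=\mat m001$ and that each $M_j$ has the form $\mat ab0d$ with $a,d>0$. The integer matrix $A=\mat{md/a}{-mb/a}01$ satisfies $AM_j=dP$. So \eqref{eq:Lip} gives
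\[
\gamma(M_j)\ge\frac ad\,\gamma(\Id)=w_{M_j}(\infty)\,\gamma(\Id),
\]
which is \eqref{eq:adm} with $u=\infty$.
\end{proof}

Let $\gamma$ be such a solution of \eqref{eq:eigen}, with $\gamma(\Id)=1$. By Corollary~\ref{cor:ratio}, it agrees with $M\mapsto k(Mx)/k(x)$ on any given finite set of matrices, for a suitable $x\in\Bad$. If moreover $\gamma(M)\gg|\det M|$ for primitive $M$, then by Theorem~\ref{thm:infinite}(a) a single $x$ works for all matrices at once.

\end{document}
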